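\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\G}{\mathbb G}
\newcommand{\E}{\mathbb E}
\newcommand{\ep}{\varepsilon}

\title{The Exact Range of the Time Asymptotics for Critical\\ Fragmentation and Growth-Fragmentation Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For the fragmentation equation with constant division rate, Doumic and Escobedo obtained a saddle point formula for the solution $u(t,x)$ when $|\log x|$ is of order $t$. We find the largest region in which this formula can hold for all smooth compactly supported data, and we characterize the kernels for which it holds throughout that region. For small sizes there are exactly two classes of such kernels. One is Gaussian and is described by an integral condition at a single time. The other is exceptional and is tied to the stable law of index $1/2$. For data with power-like tails we also give one formula that is uniform on the whole half-line $x>0$ and requires no derivative of the data.
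\end{abstract}

\section{Introduction}

The growth-fragmentation equation
\[
\partial_t u+\partial_x(\tau(x)u)+B(x)u=\int_x^\infty k(y,x)B(y)u(t,y)\,dy
\]
describes particles that grow with speed $\tau$ and split at rate $B$. When $B(x)=x^\gamma$, $\tau(x)=x^\nu$ and $1+\gamma-\nu>0$, the renormalized solutions approach a steady profile \cite{Mi}. Without growth, and for $\gamma>0$, they become self-similar \cite{EMR}. We consider the critical case $B=1$, $\tau(x)=cx$, with a self-similar kernel. Its solutions are the functions $e^{-ct}u(t,xe^{-ct})$, where
\begin{equation}\label{frag}
\partial_tu(t,x)+u(t,x)=\int_{(0,1]}u\Big(t,\frac xz\Big)\frac{k_0(dz)}z,\qquad u(0,\cdot)=u_0 .
\end{equation}
The following results are the closest to ours.

\begin{itemize}
\item Doumic and Escobedo \cite[Theorem 2.3]{DE} proved a pointwise formula for $u$, recalled in \eqref{DE} below, in terms of a saddle point $s_+(t,x)$. Their proof applies when $s_+$ stays in a compact set, that is, when $|\log x|$ is of order $t$. It uses two derivatives of $u_0$ and leaves out some singular kernels. For data with power-like tails they give two other formulas, in two outer regions. The case of a single atom is studied further in \cite{DvB}.

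\item Bertoin \cite{Be} proved a law of large numbers and a central limit theorem for the fragments. Local estimates along rays were obtained in \cite{BR} for all non-geometric dislocations, and in \cite{BW} for a more general equation. As long as $s_+$ stays in a compact set, the restrictions of \cite{DE} on the kernel can be removed by the classical local limit theory \cite{St,Ho,BM}. We claim no novelty for that range.

\item Whether a saddle point approximation remains valid up to the end of the range is a question that goes back to Daniels \cite{Da1}. Sufficient conditions are known for sums of independent variables and for compound Poisson sums, notably for gamma-like or log-concave densities \cite{Da1,EJMT,Je}. For power series there is Hayman's admissibility \cite{Ha}. We know of no necessary and sufficient condition.
\end{itemize}

Our main result, Theorem \ref{main}, gives such a condition for \eqref{frag}, with no regularity hypothesis on $k_0$. Two special cases show what the answer looks like. Suppose that $k_0$ has a density equivalent to $Az^\alpha|\log z|^\beta$ at the origin, with $\beta\ge-2$. Then the formula is uniform down to $x=0$ if and only if $\beta\ge-1$ or $\beta=-3/2$. For asymmetric division, $k_0=\delta_a+\delta_{1-a}$, it is uniform down to $x=0$ if and only if $\log(1-a)/\log a$ is not a Liouville number.

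\section{Assumptions and Main Results}

\subsection{The Mellin transform and the saddle point}

As in \cite{DE}, $k_0$ is a finite nonnegative measure on $(0,1]$ with $\int z\,k_0(dz)=1<\int k_0(dz)$. We write
\[
K(s)=\int z^{s-1}k_0(dz),\qquad p_1=\inf\{s\in\R:K(s)<\infty\},\qquad U_0(s)=\int_0^\infty x^{s-1}u_0(x)\,dx .
\]
The saddle point $s_+=s_+(t,x)\in(p_1,\infty)$ is the solution of $tK'(s_+)=\log x$. It exists for every $x\in(0,1)$ if and only if $K'(p_1+)=-\infty$. Statements involving $s_+$ refer to the points where it exists. For $s>p_1$ let
\[
\psi_s(v)=K(s)-\operatorname{Re}K(s+iv)=\int z^{s-1}\big(1-\cos(v\log z)\big)k_0(dz).
\]
Let $\mu_{s,t}$ be the probability measure on $[0,\infty)$ with Laplace transform $r\mapsto e^{t(K(s+r)-K(s))}$.

\medskip\noindent\underline{Condition H.} The measure $k_0$ is carried by $\{\theta^n:n\ge0\}$ for some $\theta\in(0,1)$. We then take the smallest such $\theta$.

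\medskip
Put $\lambda_x=|\log\theta|\sum_{n\in\Z}\delta_{\theta^nx}$ under Condition H, and $\lambda_x(dz)=dz/z$ otherwise. Define
\[
U_0(s,x)=\int z^su_0(z)\,\lambda_x(dz),\qquad W_s(t,x)=\frac{x^{-s}e^{(K(s)-1)t}}{\sqrt{2\pi tK''(s)}} .
\]
Without Condition H, $U_0(s,x)=U_0(s)$. Under Condition H, Poisson summation turns $U_0(s,x)$ into the Fourier series of \cite[Theorem 2.3(b)]{DE}. In both cases the formula of Doumic and Escobedo reads
\begin{equation}\label{DE}
u(t,x)=(1+o(1))\,U_0(s_+,x)\,W_{s_+}(t,x).
\end{equation}

\subsection{Asymptotic formulas}

A \emph{test datum} is a nonnegative, nonzero function $u_0\in C_c^\infty(0,\infty)$. We need three conditions on the kernel. The letters stand for Gaussian, stable and edge.

\medskip\noindent\underline{Condition G.} For some $T>0$ and some $\eta>0$ (with $\eta=0$ under Condition H),
\[
\sup_{p_1<s\le2}\ \sqrt{K''(s)}\int_0^{e^{\eta|s|}}e^{-T\psi_s(v)}\,dv<\infty .
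\]

\noindent\underline{Condition S.} We have $p_1>-\infty$ and, for some function $\ell$ slowly varying at infinity,
\[
\lim_{h\to\infty}\limsup_{y\to\infty}\bigg|\frac{y^{3/2}}{h\,\ell(\log y)}\int_{(e^{-y-h},\,e^{-y}]}z^{p_1-1}k_0(dz)-1\bigg|=0 .
\]

\noindent\underline{Condition E.} Under Condition H, this means $k_0(\{\theta\})>0$. Otherwise it means that, for some $T,\eta,M>0$,
\[
\mu_{s,t}([z,z+e^{-\eta s}])\le Me^{-\eta s}\quad\text{whenever } s\ge2,\ \ T\le tK''(s)\le2T,\ \ z\ge-tK'(s)-1 .
\]

\begin{theorem}\label{main}
Let $k_0$ be any kernel as above.

(a) Let $t_n\to\infty$. If \eqref{DE} holds along a sequence $(t_n,x_n)$ for every test datum, then $t_nK''(s_+(t_n,x_n))\to\infty$.

(b) Formula \eqref{DE} holds for every test datum as $t\to\infty$, uniformly in the region $p_1<s_+\le2$, if and only if Condition G or Condition S holds.

(c) Formula \eqref{DE} holds for every test datum as $tK''(s_+)\to\infty$, uniformly in the region $s_+\ge2$, if and only if Condition E holds.
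\end{theorem}

Thus \eqref{DE} holds along every sequence that (a) does not exclude if and only if $k_0$ satisfies E and one of G, S. When $K'(p_1+)=-\infty$, the region in (b) is the whole interval $0<x\le e^{K'(2)t}$. Conditions G and S exclude each other, by Lemma \ref{cumul} and \eqref{RV}.

\begin{corollary}\label{examples}
(i) Suppose that near $0$ the kernel has a density equivalent to $Az^\alpha|\log z|^\beta$, with $A>0$, $\alpha>-1$ and $\beta\ge-2$. The uniformity in Theorem \ref{main}(b) holds if and only if $\beta\ge-1$ or $\beta=-3/2$.

(ii) For $k_0=\delta_a+\delta_{1-a}$ it holds if and only if $\log(1-a)/\log a$ is not a Liouville number.

(iii) Let $t_n\to\infty$ and $x_n<1$. For $k_0(dz)=2\,dz$, formula \eqref{DE} holds along $(t_n,x_n)$ for all test data if and only if $t_n^{-1/3}|\log x_n|\to\infty$. For $k_0=2\delta_{1/2}$ it does so if and only if $x_n\to0$.
\end{corollary}

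The next theorem concerns the data with power-like tails considered in \cite{DE}.

\begin{theorem}\label{whole}
Let $u_0\ge0$ be Riemann integrable on compact subintervals of $(0,\infty)$. Suppose that $x^{p_0}u_0(x)\to b_0>0$ as $x\to0$ and $x^{q_0}u_0(x)\to a_0>0$ as $x\to\infty$, where $p_0<1$ and $q_0>2$. If $p_0>p_1$, let $k_0$ be arbitrary. If $p_0\le p_1$, assume Condition G and $K'(p_1+)=-\infty$.

Put $s=q_0$ if $\log x\ge tK'(q_0)$, put $s=p_0$ if $p_0>p_1$ and $\log x\le tK'(p_0)$, and put $s=s_+(t,x)$ otherwise. Then, as $t\to\infty$, uniformly in $x\in(0,\infty)$,
\[
u(t,x)=(1+o(1))\,W_s(t,x)\int z^su_0(z)\exp\Big(-\frac{(\log(x/z)-tK'(s))^2}{2tK''(s)}\Big)\lambda_x(dz).
\]
\end{theorem}

\begin{remark}
This formula contains the leading terms of \cite[Theorems 2.1--2.3]{DE}, and it also describes the transitions between them. For instance, if $\log x=tK'(q_0)+\xi\sqrt{tK''(q_0)}$ with $\xi\ge0$, it gives
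\[
u(t,x)\sim\mathcal N(\xi)\,a_0x^{-q_0}e^{(K(q_0)-1)t},
\]
where $\mathcal N$ is the standard normal distribution function. Transitions of this type are classical for sums of independent variables \cite{Ho}. The theorem confirms the expectation, stated in \cite{DE}, that the leading terms do not need the hypotheses on $u_0'$ and $u_0''$.
\end{remark}

We add two complements, on rough data and on the rate of convergence.

\begin{proposition}\label{compl}
(i) Let $u_0$ be locally Riemann integrable with $0\le u_0\le C\min(x^{-p},x^{-q})$, and let $p<p'<q'<q$. Suppose that $p'>p_1$, or that Condition G or S holds. Then $u/W_{s_+}-U_0(s_+,x)\to0$ as $t\to\infty$, uniformly in $p'\le s_+\le q'$.

(ii) Assume Condition G and $K''(p_1+)=\infty$. Assume also Condition H or $\liminf_{v\to\infty}\psi_2(v)>0$; the latter holds when $k_0$ has a nonzero absolutely continuous part. Then for a test datum, uniformly in $p_1<s_+\le2$, the term $o(1)$ in \eqref{DE} equals $c_1/t+O(t^{-2})$, where
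\[
c_1=\frac{K^{(4)}}{8K''^2}-\frac{5K'''^2}{24K''^3}+\frac{K'''\,\partial_sU_0}{2K''^2U_0}-\frac{\partial_s^2U_0}{2K''U_0}
\]
is evaluated at $(s_+,x)$ and is bounded. For each such kernel the order $1/t$ is attained by some test datum.
\end{proposition}

\begin{remark}
Theorem \ref{whole} gives no rate, so it does not replace the exponential error bounds of \cite{DE} in the outer regions. Its hypothesis for $p_0\le p_1$ is only claimed to be sufficient. We do not treat the limits $s_+\to\pm\infty$ for data that decay faster than every power without having compact support.
\end{remark}

Section \ref{s3} rewrites the solution in logarithmic variables, and Section \ref{s4} collects local limit estimates. The theorems and the proposition are proved in Section \ref{s5}, and the corollary in Section \ref{s6}. The Appendix constructs the test data used in the necessity proofs.

\section{Explicit solution in logarithmic variables}\label{s3}

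An atom of $k_0$ at $1$ multiplies $u$ and $W_s$ by the same factor and does not affect our conditions. The proofs do not use the normalization of $k_0$, so we remove this atom. Let $\kappa$ be the image of $z^{-1}k_0(dz)$ under $z\mapsto-\log z$. Put $y=-\log x$ and $f(y)=u_0(e^{-y})$. Then $K(s)=\int e^{-sz}\kappa(dz)$, and the solution of \eqref{frag} is
\[
u(t,x)=e^{-t}(P_t*f)(y),\qquad P_t=\sum_{n\ge0}\frac{t^n}{n!}\kappa^{*n}.
\]
We use this series to define $u$ at every point. We have $\mu_{s,t}(dz)=e^{-sz-tK(s)}P_t(dz)$. Write
\[
m=-K',\qquad V=K'',\qquad \sigma^2=tV(s),\qquad \hat\mu(v)=\int e^{-ivz}\mu(dz).
\]
The measure $\mu_{s,t}$ has mean $tm(s)$ and variance $\sigma^2$. Let $\gamma_{s,t}$ be the normal density with these parameters. The centred characteristic function of $\mu_{s,t}$ is
\[
\chi(v)=e^{t(K(s+iv)-K(s)+ivm(s))},\qquad |\chi|=e^{-t\psi_s}.
\]
The function $V$ is decreasing and log-convex, and $\psi_s(v)$ is nonincreasing in $s$.

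Under Condition H we put $d=|\log\theta|$ and $\G=d\Z$, and we let $\lambda$ be $d$ times the counting measure on $\G$. Otherwise $\G=\R$ and $\lambda$ is Lebesgue measure. A \emph{cell} is an interval $[a,a+h)$ with $0<h\in\G$. A number $R>0$ is \emph{admissible} if $\G=\R$, or if $\G=d\Z$ and $R=\pi/d$. For such $R$ we have $\psi_s(v)>0$ when $0<|v|\le R$.

Consider a test datum, with $f$ supported in $[-B,B]$, and write $U(s)=U_0(s,x)$. If $U=0$, which can only happen under Condition H, both sides of \eqref{DE} vanish, and we ignore such points. Otherwise $\phi_s(r)=e^{-sr}f(r)/U(s)$ and $w_{s,t}=\mu_{s,t}*\phi_s$ are probability densities on the coset $y+\G$, and
\[
u(t,x)=U(s)\,x^{-s}e^{(K(s)-1)t}\,w_{s,t}(y).
\]
By Fourier inversion, \eqref{DE} says that for $y=tm(s)$
\begin{equation}\label{inv}
\sqrt{2\pi}\,\sigma\,w_{s,t}(y)=\frac{\sigma}{\sqrt{2\pi}}\int\hat\phi_s(v)\chi(v)\,dv\longrightarrow1 .
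\end{equation}
Here $\hat\phi_s(v)=U(s+iv)/U(s)$. The integral is over $|v|\le\pi/d$ under Condition H, and over $\R$ otherwise. Clearly $|\hat\phi_s^{(j)}|\le B^j$ and $U(s')/U(s)\le e^{B|s-s'|}$.

If $\G=\R$, then $U(s)\ge c_\ep e^{-\ep|s|}\max_{r\in\operatorname{supp}f}e^{-sr}$ for every $\ep>0$. Integrating twice by parts for the first bound, we get
\begin{equation}\label{decay}
|\hat\phi_s(v)|\le C_\ep e^{\ep|s|}v^{-2},\qquad \|\phi_s'\|_{L^1}\le C_\ep e^{\ep|s|}.
\end{equation}
Finally, put $D(s',s)=K(s)-K(s')+(s-s')m(s')=\int_{s'}^s(s-r)V(r)\,dr$. Then
\begin{equation}\label{change}
w_{s,t}(y)=\frac{U(s')}{U(s)}\,e^{-tD(s',s)-(s-s')(y-tm(s'))}\,w_{s',t}(y).
\end{equation}
We prove uniform statements along arbitrary sequences, and pass to subsequences freely.

\section{General convergence results}\label{s4}

\subsection{Two classical lemmas}

Put $Q_h(\mu)=h^{-1}\sup_z\mu([z,z+h])$. The first lemma goes back to Esseen \cite{Es}, and the second to Stone \cite{St}.

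\begin{lemma}\label{esseen}
There is an absolute constant $C$ such that, for every measure $\mu\ge0$ of mass at most $1$, every $h>0$ and every $a\in\R$,
\[
Q_h(\mu)\le C\int_{|v|\le1/h}|\hat\mu|\,dv,\qquad \int_{|v-a|\le1/h}|\hat\mu|^2\,dv\le CQ_h(\mu).
\]
\end{lemma}

\begin{proof}
By scaling we may take $h=1$. The function $F(z)=\int(1-|v|)_+e^{ivz}dv$ is nonnegative, and it is bounded below by a positive constant on $[-1,1]$. It satisfies $\int F(z-z_0)\mu(dz)\le\int_{-1}^1|\hat\mu|$ for every $z_0$, and
\[
\int F(v-a)|\hat\mu(v)|^2dv\le2\pi\iint(1-|z-z'|)_+\,\mu(dz)\mu(dz')\le4\pi Q_1(\mu).\qedhere
\]
\end{proof}

\begin{lemma}\label{stone}
Consider a sequence of pairs $(s,t)$ with $\sigma\to\infty$. Let $q$ be a continuous probability density with $\hat q\in L^1$. Suppose that $\int_{|\xi|\le R\sigma}|\chi(\xi/\sigma)-\hat q(\xi)|\,d\xi\to0$ for every admissible $R$. Then for every cell $I$, uniformly in $z\in\R$,
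\[
\sigma\mu_{s,t}(z+I)-|I|\,q\big((z-tm(s))/\sigma\big)\to0 .
\]
\end{lemma}

\begin{proof}
Under Condition H this is Fourier inversion on $d\Z$. Otherwise, Fourier inversion gives the analogous statement with $1_I$ replaced by any continuous integrable function whose Fourier transform has compact support, and $|I|$ replaced by its integral. The function $1_I$ lies between two such functions whose integrals are arbitrarily close \cite{Va}.
\end{proof}

\subsection{Consequences of Condition G}

By Lemma \ref{esseen}, Condition G implies that for $s\le2$ and $a\in\R$
\begin{equation}\label{conc}
Q_1(\mu_{s,T})\le\frac C{\sqrt{V(s)}},\qquad \int_a^{a+1}e^{-2T\psi_s}\,dv\le\frac C{\sqrt{V(s)}} .
\end{equation}
This bound controls all the cumulants.

\begin{lemma}\label{cumul}
Assume Condition G and $V(p_1+)=\infty$. Then for $p_1<s\le2$ we have $s-p_1\ge cV(s)^{-1/2}$, and $|K^{(j)}(s)|\le C_jV(s)^{j/2}$ for all $j\ge2$.
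\end{lemma}

\begin{proof}
Let $A>1$, and define $s'=s-\delta>p_1$ by $V(s')=AV(s)$. Let $I$ be the interval with centre $tm(s)$ and radius $2\sqrt{tV(s)}$, for $t=T$. By \eqref{conc}, $\mu_{s',T}(I)\le CA^{-1/2}$. Fix $A$ so that this is at most $1/2$. On the other hand $\mu_{s,T}(I)\ge3/4$, and
\[
\frac{d\mu_{s',T}}{d\mu_{s,T}}(z)=e^{\delta(z-Tm(s))-TD(s,s')}\ge e^{-2\delta\sqrt{TV(s)}-TA\delta^2V(s)/2}\qquad(z\in I).
\]
Hence $\delta\sqrt{V(s)}\ge c$. Since $z^{j-2}\le(j-2)!\,\delta^{2-j}e^{\delta z}$, we get $|K^{(j)}(s)|\le(j-2)!\,\delta^{2-j}AV(s)$.
\end{proof}

\begin{lemma}\label{llt}
Let $J$ be a compact subinterval of $(p_1,\infty)$. If Condition G holds, we also allow $J=(p_1,b]$ with $b<\infty$. Let $R$ be admissible. Then, uniformly in $s\in J$,
\begin{gather}
\psi_s(v)\ge c_R\min(V(s)v^2,1)\qquad(|v|\le R),\label{l1}\\
\int_{|\xi|\le R\sigma}|\chi(\xi/\sigma)-e^{-\xi^2/2}|\,d\xi\to0\qquad(t\to\infty),\label{l2}\\
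\sup_z\ \sigma\big|\mu_{s,t}(z+I)-|I|\gamma_{s,t}(z)\big|\to0\qquad(t\to\infty,\ I\text{ a cell}),\label{l3}\\
\sup_a\int_a^{a+1}|\chi|\,dv\le C/\sigma\qquad(t\text{ large}).\label{l4}
\end{gather}
\end{lemma}

\begin{proof}
The bounds \eqref{conc} hold on $J$, since they are trivial on compact intervals. Moreover
\begin{equation}\label{lind}
\lim_{A\to\infty}\ \sup_{s\in J}\ \frac1{V(s)}\int_{z>A\sqrt{V(s)}}z^2e^{-sz}\kappa(dz)=0 .
\end{equation}
This follows from dominated convergence if $V$ is bounded on $J$, and from Lemma \ref{cumul} with $j=3$ otherwise.

Fix $A$ such that the supremum in \eqref{lind} is at most $1/2$. Put $v_s=1/(A\sqrt{V(s)})$ and $b=\max J$. Since $1-\cos r\ge r^2/3$ for $|r|\le1$, we have $\psi_s(v)\ge V(s)v^2/6$ for $|v|\le v_s$. If $v_s\le|v|\le v_b$, then $|v|=v_{s'}$ for some $s'\in[s,b]$, and $\psi_s(v)\ge\psi_{s'}(v)\ge1/(6A^2)$. If $v_b\le|v|\le R$, then $\psi_s(v)\ge\psi_b(v)\ge c_R$. This proves \eqref{l1}.

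For fixed $\xi$, Taylor's formula and \eqref{lind} give
\[
\big|\log\chi(\xi/\sigma)+\xi^2/2\big|\le\frac{\xi^2}{V(s)}\int z^2\min\Big(\frac{|\xi|z}\sigma,1\Big)e^{-sz}\kappa(dz)\to0 .
\]
On $|\xi|\le\sigma v_s$ we have the domination $|\chi(\xi/\sigma)|\le e^{-\xi^2/6}$. By \eqref{l1} and \eqref{conc},
\[
\sigma\int_{v_s\le|v|\le R}|\chi|\,dv\le C_R\sqrt t\,e^{-c(t-2T)}.
\]
This proves \eqref{l2}, and Lemma \ref{stone} gives \eqref{l3}. In particular $Q_1(\mu_{s,t/2})\le C/\sigma$, so \eqref{l4} follows from Lemma \ref{esseen}.
\end{proof}

\section{Proof of the main results}\label{s5}

\subsection{Sufficiency of Condition G}\label{sG}

We prove \eqref{inv} uniformly for $s\in J$, with $J$ as in Lemma \ref{llt}. This includes compact ranges of $s_+$ for every kernel. By \eqref{l2}, the part $|v|\le R$ of \eqref{inv} tends to $1$ for every admissible $R$. Under Condition H this is all we need. Otherwise \eqref{decay} and \eqref{l4} give
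\begin{equation}\label{tail}
\sigma\int_{|v|\ge R}|\hat\phi_s\chi|\,dv\le C_\ep e^{\ep|s|}/R\qquad(R\ge1),
\end{equation}
which settles the case of bounded $s$.

Now let $s\to-\infty$. We claim that
\begin{equation}\label{peaks}
\psi_s(v)\ge c\qquad\text{for }1\le v\le e^{\eta|s|/2}.
\end{equation}
The function $\sqrt{\psi_s}$ is subadditive, since $\sqrt{2\psi_s(v)}$ is an $L^2$ norm of $1-e^{ivz}$. Also $\psi_s(r)\le V(s)r^2/2$. Suppose that $\psi_s(v)\le N^{-2}$ for a fixed integer $N$. Then $\psi_s\le3$ on the intervals $[jv,jv+V(s)^{-1/2}]$, $1\le j\le N$. For large $|s|$ these intervals are disjoint and lie in $[0,e^{\eta|s|}]$. So $Ne^{-3T}$ is at most the supremum in Condition G. Choosing $N$ large proves \eqref{peaks}.

By \eqref{peaks} and Condition G, the part $1\le|v|\le e^{\eta|s|/2}$ of \eqref{inv} is $O(\sqrt t\,e^{-c(t-T)})$. The remaining part tends to zero, by \eqref{tail} with $\ep=\eta/4$.\qed

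\subsection{Sufficiency of Condition S}\label{sS}

Replacing $\kappa$, $f$ and $s$ by $e^{-p_1z}\kappa$, $e^{-p_1y}f$ and $s-p_1$, we may assume $p_1=0$. We use the standard theorems on regular variation: uniform convergence, Potter's bounds, and Karamata's integration and Tauberian theorems \cite[Chapter 1]{BGT}.

Some estimates will be needed again in the necessity proof. So at first we assume only that
\begin{equation}\label{RV}
V(s)\sim\tfrac{\sqrt\pi}2\,s^{-3/2}L(1/s)\qquad(s\to0)
\end{equation}
with $L$ slowly varying. Put $g(y)=y^{-3/2}L(y)$. Then \eqref{RV} is equivalent to $\int_0^yz^2\kappa(dz)\sim\frac23y^3g(y)$. Summing over intervals of length $h$ shows that Condition S implies \eqref{RV}, with $L(y)=\ell(\log y)$.

From \eqref{RV} we get $K(0)<\infty$, so that $\mu_{0,t}$ is defined, and
\[
m(s)\sim2sV(s),\qquad K(0)-K(s)\sim2sm(s),\qquad \int_0^yz\,\kappa(dz)\sim2y^2g(y).
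\]
For $y=tm(s)$ put $\tau=sy$. As $s\to0$, uniformly in $t\ge1$,
\begin{equation}\label{tau}
(s\sigma)^2\sim\frac\tau2,\qquad tD(s,0)\sim\tau,\qquad \sqrt{2\pi}\,\sigma\,tg(y)\sim\frac{L(y)}{L(1/s)} .
\end{equation}
For admissible $R$ and small $s$ we also have
\begin{equation}\label{low}
\psi_s(v)\ge c_R\,s\,m(s)\min\big(|v/s|^2,|v/s|^{1/4}\big)\qquad(|v|\le R).
\end{equation}
Indeed, if $r=\max(s,|v|)$ is small, then $\psi_s(v)\ge cv^2\int_0^{1/r}z^2\kappa(dz)\ge c(v/r)^2\,rm(r)$, and Potter's bound gives $rm(r)\ge c(r/s)^{1/4}sm(s)$. For the other values of $v$, the left side of \eqref{low} is bounded below and $s^{3/4}m(s)$ is bounded above.

The next lemma is a form of the local principle of one big jump; compare \cite{Do,DDS,WX}. We include a proof because we only have an upper bound for $\kappa$ on unit intervals.

\begin{lemma}\label{jump}
Assume \eqref{RV}. Let $y\to\infty$ and $\ep:=tyg(y)\to0$, where $t\ge1$ may depend on $y$. Let $Z$ have law $\mu=\mu_{0,t}$.

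(i) For each $a>0$, $\mu((ay,\infty))\sim2\ep a^{-1/2}$. In particular $Z/y\to0$ in probability.

(ii) Suppose also that $\kappa([z,z+1])=O(g(z))$ as $z\to\infty$. Then $\sup_{z\ge y/2}\mu([z,z+1])=O(tg(y))$, and for each bounded interval $I$
\[
\mu(y+I)=t\,\E\big[\kappa(y-Z+I);\,Z\le y/2\big]+o(tg(y)).
\]
\end{lemma}

\begin{proof}
(i) For $r>0$,
\[
\int_0^\infty e^{-ra}\mu((ay,\infty))\,da=\frac{1-e^{-t(K(0)-K(r/y))}}r\sim2\ep\sqrt{\pi/r}.
\]
The right side is the Laplace transform of $2\ep a^{-1/2}$. The continuity theorem \cite[XIII.1]{Fe} and monotonicity in $a$ give the claim.

(ii) Put $\kappa_1(dz)=z\kappa(dz)$. Differentiating the Laplace transform gives $z\mu(dz)=t(\kappa_1*\mu)(dz)$. Let $M(z)=\sup_{z'\ge z}\mu([z',z'+1])$. Splitting $\kappa_1$ at $z/2$, we obtain for large $z$
\[
z\,\mu([z,z+1])\le Ctz^2g(z)M(z/2)+Ctzg(z).
\]
Hence $M(z)\le C\ep\,(M(z/2)+1/y)$ for $z\ge y/32$. Lemma \ref{esseen}, the inequality $\psi_0\ge\psi_{1/y}$ and \eqref{low} give
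\[
Q_1(\mu)\le\frac Cy\Big(1+\int_0^\infty e^{-c\ep\xi^{1/4}}d\xi\Big)\le\frac C{\ep^4y}.
\]
Five iterations now yield $M(y/2)\le C\ep/y=Ctg(y)$.

Finally, evaluate $z\mu(dz)=t\kappa_1*\mu$ on $y+I$. The restriction of $\mu$ to $(y/2,\infty)$ contributes at most $Cty^2g(y)M(y/2)=O(\ep^2)$ to the right side. The rest is $t\,\E[\kappa_1(y-Z+I);Z\le y/2]$. Here we may replace $\kappa_1$ by $y\kappa$ with an error $o(\ep)$, by (i) and bounded convergence. Dividing by $y$ ends the proof.
\end{proof}

We now assume Condition S. We prove that, for $y=tm(s)$, $s$ bounded and $t\to\infty$,
\begin{equation}\label{cells}
\sqrt{2\pi}\,\sigma\mu_{s,t}(y+I)\to|I|\ \text{ for each cell }I,\qquad \sigma\mu_{s,t}(y+[j,j+1])\le C(1+j^2)\ \text{ for }j\in\Z .
\end{equation}
This gives \eqref{DE} for test data, directly under Condition H and by Riemann sums otherwise. By \eqref{l3} we may assume $s\to0$. There are three cases. In the first two, \eqref{tau} and \eqref{low} give the domination $|\chi(\xi/\sigma)|\le\exp(-c\min(\xi^2,|\xi|^{1/4}))$ for $|\xi|\le R\sigma$.

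\smallskip\emph{Case $\tau\to\infty$.} Since $|K'''(s)|\le2V(s/2)/s$, we have $t|K'''(s)|/\sigma^3=O(\tau^{-1/2})$. So $\chi(\xi/\sigma)\to e^{-\xi^2/2}$, and Lemma \ref{stone} applies.

\smallskip\emph{Case $\tau\to\tau_0\in(0,\infty)$.} The image of $\mu_{s,t}$ under $z\mapsto sz$ converges to the inverse Gaussian law, which has
\begin{equation}\label{IG}
\text{Laplace transform }e^{-2\tau_0(\sqrt{1+r}-1)}\quad\text{and density }\frac{\tau_0}{\sqrt\pi}\,z^{-3/2}e^{-(z-\tau_0)^2/z}\,1_{z>0}.
\end{equation}
This law has mean $\tau_0$ and variance $\tau_0/2$. Its standardized density $q$ satisfies $q(0)=1/\sqrt{2\pi}$, exactly as the normal density does. Lemma \ref{stone} gives \eqref{cells}.

\smallskip\emph{Case $\tau\to0$.} Now $s^{-1/3}\le y\le s^{-1}$. Since $L(y)=\ell(\log y)$, it follows that $L(y)\sim L(1/s)$. By \eqref{tau}, $\sqrt{2\pi}\,\sigma tg(y)\to1$ and $tyg(y)\sim\sqrt{\tau/\pi}\to0$. The density of $\mu_{s,t}$ with respect to $\mu_{0,t}$ is at most $1+o(1)$, and it tends to $1$ on $y+I$. The bound in \eqref{cells} therefore follows from Lemma \ref{jump}(ii) for $j\ge-y/2$, and from $\sigma\le Cy^2$ for $j<-y/2$. It remains to show that
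\begin{equation}\label{smooth}
\E[\kappa(y-Z+I);Z\le y/2]\sim|I|\,g(y).
\end{equation}

Fix $A$ and $T$. For $t\ge T$ write $Z=Z_1+Z_2$ with independent nonnegative terms. Here $Z_1$ has law $\mu_{1,T}$, and $Z_2$ is compound Poisson with intensity $(t-Te^{-z})\kappa(dz)$. Put $\sigma_T^2=TV(1)$, and let $\Omega$ be the interval with centre $Tm(1)$ and radius $A\sigma_T$. Define
\[
\Psi(y)=\E[\kappa(y-Z_1+I);Z_1\in\Omega]=\int\mu_{1,T}\big((y-z+I)\cap\Omega\big)\kappa(dz).
\]
By \eqref{l3}, as $T\to\infty$ the integrand is $(|I|\gamma_{1,T}(y-z)+o(1/\sigma_T))1_\Omega(y-z)$. The only exception is when $y-z$ is within a bounded distance of an endpoint of $\Omega$, and there the integrand is $O(1/\sigma_T)$. Cut $\Omega$ into equal intervals of length about $\sqrt{\sigma_T}$. On each of them $\gamma_{1,T}$ is constant up to $o(1/\sigma_T)$. Condition S therefore gives
\[
\lim_{T\to\infty}\limsup_{y\to\infty}\big|\Psi(y)/g(y)-|I|(2\mathcal N(A)-1)\big|=0 .
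\]
By Chebyshev's inequality and Lemma \ref{jump}(i), the left side of \eqref{smooth} is
\[
\E[\Psi(y-Z_2);Z_2\le y/4]+\big(O(A^{-2})+o(1)\big)g(y),
\]
and $Z_2/y\to0$ in probability. Letting $y\to\infty$, then $T\to\infty$, then $A\to\infty$ proves \eqref{smooth}.\qed

\subsection{Necessity in Theorem \ref{main}(b)}

Assume that \eqref{DE} holds uniformly in $s_+\le2$ for all test data. By Section \ref{sG} it then holds uniformly in $s_+\le3$. Fix a test datum with $f(0)>0$.

If $V(p_1+)<\infty$, then $p_1$ is finite and Condition G is trivially true. So let $V(p_1+)=\infty$. We first check that $m(p_1+)=\infty$. If not, let $s\downarrow p_1$ in \eqref{inv} with $t$ large and fixed. By continuity, $P_t*f$ vanishes at $tm(p_1+)$. The zero set of $P_t*f$ does not depend on $t>0$, so $P_1*f$ vanishes near $+\infty$. This is impossible, because $P_1$ has unbounded support. Thus every $y>0$ is of the form $tm(s)$.

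From now on we work on the coset $y\in\G$. For $s\le2$ define a scale $\Delta(s)>0$ and three continuous functions by
\[
V(s-\Delta(s))=8V(s),\qquad \omega=\Delta^2V,\qquad \rho=\frac{|V'|}{V^{3/2}},\qquad \mathcal R=\frac{VV''}{V'^2}.
\]
The main step is to show that $V$ can only degenerate in one way. We use the differential equation obtained by requiring the first correction to the saddle point formula to vanish. This equation is known from the study of exact saddle point approximations \cite{Da2,BJ}.

\begin{lemma}\label{rigid}
If $s_n\le2$ and $\omega(s_n)\to0$, then $\rho(s_n)^2\omega(s_n)\to81/64$ and $\mathcal R(s_n)\to5/3$.
\end{lemma}

\begin{proof}
Put $\Delta_n=\Delta(s_n)$, which tends to $0$, and $\varphi_n(r)=V(s_n+r\Delta_n)/V(s_n)$. These functions are holomorphic and bounded by $8$ on $\operatorname{Re}r>-1$. A subsequence converges there to some $\varphi$, together with all derivatives. Log-convexity gives $\varphi_n(r)\ge8^{-r}$ for $r\ge0$, so $\varphi>0$ on $(-1,\infty)$. It suffices to prove that $\varphi(r)=(1+3r/4)^{-3/2}$, because $(\rho^2\omega)(s_n)=\varphi_n'(0)^2$ and $\mathcal R(s_n)=\varphi_n''(0)/\varphi_n'(0)^2$.

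Define $\Lambda_n$ by $\Lambda_n''=\varphi_n$ and $\Lambda_n(0)=\Lambda_n'(0)=0$. Define $\Lambda$ from $\varphi$ in the same way. Fix $T>0$ and put $t_n=T/\omega(s_n)$, so that $t_n\to\infty$. Let $Y_n$ have law $w_{s_n,t_n}\lambda$, and let $X_n=\Delta_n(Y_n-t_nm(s_n))$. Then $\log\E e^{-rX_n}=T\Lambda_n(r)+O(\Delta_n)$ for each $r>-1$. Hence $X_n$ converges in law to a variable $X$ with $\E e^{-rX}=e^{T\Lambda(r)}$.

The variable $X_n$ has a density with respect to Lebesgue measure or, under Condition H, with respect to the normalized counting measure on a grid of mesh $d\Delta_n\to0$. By \eqref{inv} and \eqref{change}, its value at $\xi=-T\Lambda_n'(r)$ is
\begin{equation}\label{dens}
\frac{1+o(1)}{\sqrt{2\pi T\varphi_n(r)}}\exp\Big(-T\int_0^rq\,\varphi_n(q)\,dq\Big),
\end{equation}
uniformly for bounded $r$ such that $s_n+r\Delta_n>p_1$. So on the interval $-T\Lambda'((-1,\infty))$, the law of $X$ has the density \eqref{dens} with $\varphi,\Lambda$ in place of $\varphi_n,\Lambda_n$ and with no error term.

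Fix $r_0>-1$ and $0<\delta<r_0+1$. Multiply the law of $X$ by $e^{-r_0\xi-T\Lambda(r_0)}$. The result is a probability measure with Laplace transform $e^{T(\Lambda(r_0+\cdot)-\Lambda(r_0))}$. Chernoff's bound for this measure gives
\[
\int_{r_0-\delta}^{r_0+\delta}\sqrt{\frac{T\varphi(r)}{2\pi}}\,\exp\Big(-T\int_{r_0}^r(q-r_0)\varphi(q)\,dq\Big)dr=1+O(e^{-cT}).
\]
The function $\varphi$ does not depend on $T$. As $T\to\infty$, Laplace's method shows that the left side equals
\[
1+\frac1T\,\frac{5\varphi'^2-3\varphi\varphi''}{24\varphi^3}(r_0)+o(1/T).
\]
Therefore $5\varphi'^2=3\varphi\varphi''$, that is, $(\varphi^{-2/3})''=0$. Since $\varphi$ is nonincreasing, $\varphi(0)=1$ and $\varphi\le8$, we get $\varphi(r)=(1+ar)^{-3/2}$ with $0\le a\le3/4$.

It remains to exclude $a<3/4$, where part of the growth of $\varphi_n$ would be lost at $r=-1$. If $a=0$, then $X$ is normal. If $a>0$, then $X$ is an affine image of the law \eqref{IG} with $\tau_0=2T/a^2$. In both cases $X$ has a density that is continuous on $\R$. At $\xi_*=-T\Lambda'(-1+)$ its value is
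\[
\frac{e^{-TD_*}}{\sqrt{2\pi T(1-a)^{-3/2}}},\qquad D_*=\int_{-1}^0|q|\varphi(q)\,dq .
\]
By bounded convergence, $-T\Lambda_n'(-1)\to\xi_*$. So for large $n$, the points of a compact subset of $(\xi_*,\infty)$ correspond to values $r\le-1$. For these values $\varphi_n(r)\ge8$, which also shows that they stay bounded. Hence \eqref{dens} is at most $(1+o(1))e^{-TD_*}/\sqrt{16\pi T}$ at such points. The density of $X$ on $(\xi_*,\infty)$ obeys the same bound. Continuity at $\xi_*$ forces $(1-a)^{-3/2}\ge8$, so $a=3/4$.
\end{proof}

We now distinguish two cases.

\medskip\noindent\textbf{Case 1: $\inf\omega>0$. We prove Condition G.}
Log-convexity gives $|V'|/V\le(\log8)/\Delta$, so $\rho$ is bounded. Thus $V^{-1/2}$ is Lipschitz on $(p_1,2]$, with some constant $C_0$. For $s\le s'\le2$ put $X=(s'-s)\sqrt{V(s)}$. Then $\sqrt{V(s)/V(s')}\le1+C_0X$ and
\[
D(s',s)\ge\int_0^X\frac{r\,dr}{(1+C_0r)^2}\ge C_0^{-2}\big(\log(1+C_0X)-1\big).
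\]
It follows that $\sqrt{V(s)/V(s')}\le e^{1+C_0^2D(s',s)}$. This inequality is trivial for $s'\le s$. We also have $D(s',s)\ge V(2)(s-s')^2/2$ for all $s,s'\le2$.

Given $s\le2$ and $y\in\G$, let $s'$ solve $tm(s')=y$ if $y\ge tm(2)$, and put $s'=2$ otherwise. Then $(s-s')(y-tm(s'))\ge0$. For large $t$ we have $w_{s',t}(y)\le C/\sqrt{V(s')}$. This follows from \eqref{inv} in the first case and from $w_{2,t}\le\sup\phi_2$ in the second. So \eqref{change} gives constants $C$ and $t_0$, depending on the datum, such that
\begin{equation}\label{sup}
\sup_{y\in\G}w_{s,t}(y)\le C/\sqrt{V(s)}\qquad(s\le2,\ t\ge t_0).
\end{equation}
Since $\phi_s$ is supported in $[-B,B]$, we obtain $Q_1(\mu_{s,t_0})\le C/\sqrt{V(s)}$. By Lemma \ref{esseen}, this proves Condition G with $T=2t_0$ whenever the interval of integration is bounded, that is, under Condition H or when $p_1>-\infty$.

Suppose now that $\G=\R$ and $p_1=-\infty$. Then the proof of \eqref{sup} applies to every test datum. Assume that Condition G fails, and use its failure with $T=2n$ and $\eta=4^{-n}$. By Lemma \ref{esseen} there are numbers $s_n$, tending to $-\infty$ as fast as we wish, such that
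\[
\sqrt{V(s_n)}\,Q_{h_n}(\mu_{s_n,n})\ge n,\qquad h_n=e^{-4^{-n}|s_n|}.
\]
Lemma \ref{spike} provides a test datum for which $\phi_{s_n}\ge c/h_n$ on a closed interval of length $h_n$. For this datum $\sup w_{s_n,n}\ge cQ_{h_n}(\mu_{s_n,n})$, which contradicts \eqref{sup}.

\medskip\noindent\textbf{Case 2: $\inf\omega=0$. We prove Condition S.}

\emph{Step 1: regular variation.} By Lemma \ref{rigid} there is $\omega_0>0$ such that $\omega\le\omega_0$ implies $1\le\rho^2\omega\le2$ and $\mathcal R\ge8/5$. Choose $s_1$ with $\omega(s_1)\le\omega_0/4$. We have $(\log\rho)'=(\mathcal R-\frac32)(\log V)'$. Hence, if $\omega\le\omega_0$ on $[s,s_1]$, then
\[
\omega(s)\le\frac2{\rho(s)^2}\le\frac2{\rho(s_1)^2}\Big(\frac{V(s_1)}{V(s)}\Big)^{1/5}\le\frac{\omega_0}2\Big(\frac{V(s_1)}{V(s)}\Big)^{1/5}.
\]
By continuity this holds on all of $(p_1,s_1]$. So $\omega\to0$ as $s\downarrow p_1$, and Lemma \ref{rigid} gives $(V/|V'|)'=\mathcal R-1\to2/3$. Since $V/|V'|$ is positive, $p_1$ must be finite. The limit of $V/|V'|$ at $p_1$ is $0$, because $\log V\to\infty$. Thus $(s-p_1)V'/V\to-3/2$. After shifting $p_1$ to $0$ we have \eqref{RV}, and the estimates of Section \ref{sS} up to Lemma \ref{jump} are available.

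\smallskip\emph{Step 2: the function $\ell(r)=L(e^r)$ is slowly varying.} Fix $\alpha\in(1/2,1)$ and let $s\to0$. Take $y=s^{-\alpha}$ and $t=y/m(s)$. Then $t\to\infty$, $\tau\to0$ and $tyg(y)\to0$. For $a\in[1,2]$, the saddle point at $ay$ is equivalent to $a^{-2}s$, uniformly in $a$. So \eqref{inv}, \eqref{change} and \eqref{tau} give $w_{0,t}(ay)\sim a^{-3/2}/(\sqrt{2\pi}\,\sigma)$ for $ay\in\G$. Therefore
\[
\int_y^{2y}w_{0,t}\,d\lambda\sim\frac y{\sqrt{2\pi}\,\sigma}\int_1^2a^{-3/2}da .
\]
By Lemma \ref{jump}(i), the left side is also equivalent to $tyg(y)\int_1^2a^{-3/2}da$. Now \eqref{tau} gives $L(s^{-\alpha})\sim L(1/s)$. Thus $\ell(\alpha r)\sim\ell(r)$ for $\alpha\in(1/2,1)$, and hence for all $\alpha>0$.

\smallskip\emph{Step 3: local averages.} Let $\delta(t)$ be the supremum over $s_+$ of the relative error in \eqref{DE}, so that $\delta(t)\to0$. Fix a large $t$ and let $y=tm(s)\to\infty$ in $\G$. Then $\tau\to0$, and $L(y)\sim L(1/s)$ by Step 2. As before,
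\[
\limsup_{y\to\infty}\Big|\frac{w_{0,t}(y)}{tg(y)}-1\Big|\le\delta(t).
\]
Since $\phi_0$ is supported in $[-B,B]$, it follows that
\begin{equation}\label{aver}
\limsup_{y\to\infty}\Big|\frac{\mu_{0,t}([y,y+h))}{t\,h\,g(y)}-1\Big|\le\delta(t)+\frac Ch\qquad(h\ge1),
\end{equation}
where $y$ now runs over $\R$. We have $te^{-tK(0)}\kappa\le\mu_{0,t}$. So $\kappa([y,y+1])=O(g(y))$, and Lemma \ref{jump}(ii) applies. For $0\le z\le y/2$ and large $y$,
\[
\big|\kappa([y-z,y-z+h))-\kappa([y,y+h))\big|\le Cg(y)\min(z+1,h).
\]
Together with \eqref{aver} this gives
\[
\limsup_{y\to\infty}\Big|\frac{\kappa([y,y+h))}{h\,g(y)}-1\Big|\le\delta(t)+\frac Ch+C\,\E\min\Big(\frac{Z+1}h,1\Big).
\]
Letting $h\to\infty$ and then $t\to\infty$ proves Condition S. The proof of Theorem \ref{main}(b) is complete.\qed

\subsection{Proof of Theorem \ref{main}(a) and (c)}

\begin{proof}[Proof of (a)]
Take a test datum such that $U_0(s,x)>0$ for all $x$. Apply \eqref{inv} to its translates $f(\cdot-j)$ with $j\in\G$. This gives $\sqrt{2\pi}\,\sigma w_{s,t}(y-j)\to1$ for every $j$. The integral of the left side with respect to $\lambda(dj)$ is $\sqrt{2\pi}\,\sigma$. By Fatou's lemma, $\sigma\to\infty$.
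\end{proof}

\begin{proof}[Sufficiency in (c)]
Let $s\ge2$ and $\sigma\to\infty$. By Section \ref{sG} we may assume $s\to\infty$. Log-convexity shows that $|V'|/V$ is bounded on $[2,\infty)$, so $\log\chi(v)=-\sigma^2(v^2/2+O(|v|^3))$. Fix a small $\delta>0$ such that $|\chi(v)|\le e^{-\sigma^2v^2/4}$ for $|v|\le\delta$. The part $|v|\le\delta$ of \eqref{inv} tends to $1$. Lemma \ref{esseen}, applied to $\mu_{s,t/2}$, gives \eqref{l4}.

Under Condition H we have $\kappa(\{d\})>0$ and $V(s)\le Ce^{-sd}$. So $t\psi_s(v)\ge c\sigma^2(1-\cos dv)$, and the rest of \eqref{inv} is negligible.

Now let $\G=\R$. Put $n=\lfloor\sigma^2/T\rfloor$ and $h=e^{-\eta s}$. Let $\nu$ be $\mu_{s,t/n}$ translated to have mean zero. Its variance lies in $[T,2T]$, and $w_{s,t}(tm(s))=\nu^{*n}*\phi_s(0)$. Write $\nu=\alpha+\beta$, where $\alpha$ is the restriction of $\nu$ to $[-1,\infty)$. Condition E says that $Q_h(\alpha)\le M$. By the inequalities of Cantelli and Chebyshev, $\|\beta\|\le2T/(2T+1)$ and $\alpha([-1,A])\ge c_0$, for fixed $A$ and $c_0>0$.

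We have $\beta^{*n}*\phi_s(0)=0$ for $n>B$. By \eqref{decay}, $\sup(\alpha*\phi_s)\le M(1+h\|\phi_s'\|_{L^1})\le C$. Consider the measure $\varrho=\sum_{k\ge2}\binom nk\alpha^{*k}*\beta^{*(n-k)}$. It satisfies
\[
\nu^{*n}*\phi_s(0)=\frac1{2\pi}\int\hat\phi_s\hat\varrho\,dv+O(e^{-cn}),\qquad \hat\varrho=\chi+O(e^{-cn}),
\]
and $|\hat\varrho|\le n^2|\hat\alpha|^2(|\hat\alpha|+\|\beta\|)^{n-2}$. The part $|v|\le\delta$ of the integral gives the main term. The part $|v|\ge h^{-1/2}$ is $O(h^{1/4}/\sigma)$, by \eqref{decay} with $\ep=\eta/4$ and by \eqref{l4}.

Let $\delta\le|v|\le h^{-1/2}$ and $\vartheta\in\R$. Consider the set of $z\in[-1,A]$ such that $vz-\vartheta$ is within $\ep$ of $2\pi\Z$. It is covered by $C|v|$ intervals of length $2\ep/|v|$, so its $\alpha$-measure is at most $CM(\ep+h^{1/2})$. For a small fixed $\ep$ and large $s$, this is at most $c_0/2$. Since $\vartheta$ is arbitrary, $|\hat\alpha(v)|\le\|\alpha\|-c$. By Lemma \ref{esseen}, these frequencies contribute $O(n^2(1-c)^{n-2})=o(1/\sigma)$.
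\end{proof}

\begin{proof}[Necessity in (c)]
Assume first Condition H, and suppose that the smallest atom of $\kappa$ is $kd$ with $k\ge2$. Take $f$ supported in $(-d,d)$ with $f(0)>0$. Fix $y\in d\N\setminus kd\N$ and let $t\to\infty$, with $tm(s)=y$. Then $te^{-sz}\kappa\to(y/kd)\delta_{kd}$ in total variation, and $\sigma^2\to kdy$. So $w_{s,t}(y)=\mu_{s,t}(\{y\})/d\to0$. Since $y$ can be arbitrarily large, \eqref{inv} fails along a sequence with $\sigma\to\infty$.

Now let $\G=\R$, and assume the uniformity in (c). We claim that for each test datum there are $C$ and $T_0$ such that
\begin{equation}\label{sup2}
w_{s,t}(y)\le C\qquad\text{whenever } s\ge2,\ \ \sigma^2\ge T_0,\ \ y\ge tm(s)-5 .
\end{equation}
Let $s'$ solve $tm(s')=y$ if $y\le tm(2)$, and put $s'=2$ otherwise. We have $V\ge cV(s)$ on $[2,s+1]$. For large $T_0$ this gives $s'\le s+1$, $tV(s')\ge c\sigma^2$ and $tD(s',s)\ge c\sigma^2(s-s')^2/2$. Then $w_{s',t}(y)\le C$, by \eqref{inv} or by $w_{2,t}\le\sup\phi_2$. So \eqref{sup2} follows from \eqref{change}.

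Suppose that Condition E fails. Use its failure with $T=n$, $\eta=4^{-n}$ and $M\ge n$. We find $s_n$, $t_n$ and $z_n\ge t_nm(s_n)-1$ such that $t_nV(s_n)\ge n$ and
\[
\mu_{s_n,t_n}([z_n,z_n+h_n])\ge Mh_n,\qquad h_n=e^{-4^{-n}s_n}.
\]
Since $Mh_n\le1$, increasing $M$ makes $s_n$ as large as we wish. For the datum of Lemma \ref{spike} we then have $w_{s_n,t_n}(y_n)\ge cn$ at some point with $|y_n-z_n|\le4$. This contradicts \eqref{sup2}.
\end{proof}

\subsection{Proof of Theorem \ref{whole}}

Put $f_s(r)=e^{-sr}f(r)$. We must show that, uniformly in $y$,
\begin{equation}\label{goal}
\int f_s(y-z)\,\mu_{s,t}(dz)\sim\int f_s(y-z)\,\gamma_{s,t}(z)\,\lambda(dz).
\end{equation}
The parameter $s$ lies in $J=[p_0,q_0]\cap(p_1,\infty)$, and Lemma \ref{llt} applies to this interval.

Let $F(r)=\min(e^{(p_0-s)r},e^{(q_0-s)r})$. This function is nondecreasing for $r\le0$ and nonincreasing for $r\ge0$. It has $F(0)=1$, and $\log F$ is Lipschitz uniformly in $s$. The ratio $f_s/F$ does not depend on $s$. It is bounded, and it has positive limits at $\pm\infty$. Put
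\[
r_0=y-tm(s),\qquad N=\frac1\sigma\int_{|r-r_0|\le\sigma}F(r)\,dr .
\]
If $r_0\ne0$, the choice of $s$ gives $F=1$ on one half of this window, so $N\ge1$. If $r_0=0$, monotonicity gives $F(\pm\sigma)\le N$. In both cases, for large $t$,
\[
F(r)\le N\quad\text{for }|r-r_0|\ge\sigma,\qquad N\ge c/\sigma .
\]
We have $f_s\ge cF$ outside a fixed bounded interval. Since $\log F$ is Lipschitz, the part of the window outside that interval carries a fixed proportion of the integral of $F$. So the right side of \eqref{goal} is at least $cN$.

By Chebyshev's inequality, the region $|z-tm(s)|>A\sigma$ contributes $O(N/A^2)$ to each side of \eqref{goal}. Cut the remaining region into cells of length $h$. By \eqref{l3}, the measures $\mu_{s,t}$ and $\gamma_{s,t}\lambda$ of these cells are equivalent, uniformly over the cells, and they are $O(h/\sigma)$. Under Condition H we take $h=d$, and \eqref{goal} follows on letting $A\to\infty$.

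If $\G=\R$, there is a further error of at most $C\sigma^{-1}\sum h\operatorname{osc}f_s$, the sum being over the corresponding cells in the variable $r=y-z$. Let $\ep>0$. For large $r_1$ and small $h$, the oscillation of $f_s$ on a cell in $\{|r|\ge r_1\}$ is at most $\ep$ times the infimum of $F$ on that cell. By Riemann integrability, the other cells contribute at most $\ep$ to the sum when $h$ is small, uniformly in $s$. So this error is $O(\ep AN)$. Letting $t\to\infty$, then $\ep\to0$, then $A\to\infty$ proves \eqref{goal}.\qed

\subsection{Proof of Proposition \ref{compl}}

(i) In each case \eqref{cells} holds, by \eqref{l3} or by Section \ref{sS}. Moreover $e^{-sr}f(r)\le Ce^{-c|r|}$ for $s\in[p',q']$. The second part of \eqref{cells} lets us restrict to a bounded range of $r$. On that range the first part and Riemann sums give the result.

(ii) If $\G=\R$, then Condition G, \eqref{conc} and \eqref{decay} with $\ep=\eta$ give
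\[
\int|\hat\phi_s|e^{-2T\psi_s}dv\le C/\sqrt{V(s)} .
\]
Under Condition H the same bound follows from \eqref{conc}. Fix a small $\delta>0$. By \eqref{l1} and the hypothesis, $\psi_s(v)\ge c$ for all $v$ in the domain of integration with $|v|\ge\delta/\sqrt{V(s)}$. These frequencies contribute $O(e^{-ct})$ to \eqref{inv}.

For the other frequencies put $v=\xi/\sigma$, so that $|\xi|\le\delta\sqrt t$. By Lemma \ref{cumul},
\[
\log\chi(v)=-\frac{\xi^2}2+\sum_{j=3}^5\frac{K^{(j)}(s)}{j!\,V(s)^{j/2}}\,\frac{(i\xi)^j}{t^{j/2-1}}+O\Big(\frac{\xi^6}{t^2}\Big),
\]
and the coefficients are bounded. Expand $\hat\phi_s(\xi/\sigma)\chi(\xi/\sigma)$ in powers of $t^{-1/2}$ up to order three. The remainder is $O(t^{-2}e^{-\xi^2/8})$. The terms of odd order are odd in $\xi$ and integrate to zero. The term of order two integrates to $c_1/t$.

Translating $f$ by $j\in\G$ multiplies $U(s)$ by $e^{-js}$. This turns $c_1$ into a polynomial of degree two in $j$, with leading coefficient $-1/(2V)$. Hence $c_1\ne0$ for a suitable translate.\qed

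\section{Further remarks and examples}\label{s6}

The three examples below prove Corollary \ref{examples}.

\subsection*{Example 1: logarithmic corrections}

Here $p_1=-\alpha$. After shifting $p_1$ to $0$, the density of $\kappa$ is equivalent to $Az^\beta$ at infinity, and $V(s)\asymp s^{-\beta-3}$ for small $s$. Condition S holds exactly when $\beta=-3/2$. If $\beta<-1$, then $V\to\infty$ and $s^2V\to0$, so Condition G fails by Lemma \ref{cumul}. If $\beta\ge-1$, then for bounded $v$
\[
\psi_s(v)\ge c\,s^{-\beta-1}j_\beta(v/s)-C,\qquad j_\beta(\xi)=\int_0^\infty e^{-z}z^\beta(1-\cos\xi z)\,dz .
\]
We have $j_{-1}(\xi)=\frac12\log(1+\xi^2)$, and $j_\beta(\xi)\ge c\min(\xi^2,1)$ for $\beta>-1$. In both cases $\int_0^Re^{-T\psi_s}dv\le C_Rs^{(\beta+3)/2}$ for large $T$. This is Condition G.

\subsection*{Example 2: asymmetric division}

Put $z_1=|\log a|$ and $z_2=|\log(1-a)|$. Then $p_1=-\infty$, and $\psi_s(v)\ge V(s)v^2/3$ for $|v|\le1/\max(z_1,z_2)$. By Lemma \ref{esseen}, \eqref{conc} holds with $T=1$. This gives Condition G when $z_2/z_1$ is rational.

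Suppose that $z_2/z_1$ is irrational. We have $\psi_0(v)\asymp\sum_{j=1,2}\operatorname{dist}(vz_j,2\pi\Z)^2$. So $z_2/z_1$ is not a Liouville number if and only if $\psi_0(v)\ge cv^{-N}$ on $[1,\infty)$ for some $N$. For $s\le0$ we have $e^{c|s|}\psi_0\le\psi_s\le e^{C|s|}\psi_0$.

If the polynomial bound holds and $\eta$ is small, then $\psi_s\ge c'e^{c|s|/2}$ on $[1,e^{\eta|s|}]$. With \eqref{conc} this gives Condition G for $T=3$. Conversely, Condition G implies \eqref{peaks}, and taking $v=e^{\eta|s|/2}$ there gives the polynomial bound.

\subsection*{Example 3: the homogeneous and mitosis kernels}

For $k_0(dz)=2\,dz$ we have $K(s)=2/s$. Condition G holds by Example 1. Moreover
\[
\frac{\psi_s(v)}{V(s)}=\frac{s^2v^2}{2(s^2+v^2)}\ge\frac{\min(s^2,v^2)}4 .
\]
By Lemma \ref{esseen}, $Q_{e^{-s}}(\mu_{s,t})\le C$ when $s\ge2$ and $tV(s)\ge1$. So Condition E holds. Finally $tK''(s_+)=\sqrt2\,|\log x|^{3/2}t^{-1/2}$.

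For $k_0=2\delta_{1/2}$, Condition G holds by Example 2, and Condition E is immediate. Here $tK''(s_+)=(\log2)|\log x|$. In both cases Theorem \ref{main} gives Corollary \ref{examples}(iii).

\subsection*{The growth-fragmentation equation}

All the results apply to $e^{-ct}u(t,xe^{-ct})$, with the saddle point defined by $K'(s_+)=t^{-1}\log x-c$. For example, take the homogeneous kernel and $x<e^{ct}$. The formula then holds for all test data exactly when $(ct-\log x)/t^{1/3}\to\infty$.

\appendix
\section*{Appendix}
\setcounter{section}{1}\setcounter{theorem}{0}

\begin{lemma}\label{spike}
Let $(s_n)_{n\ge1}$ have constant sign, and put $h_n=e^{-4^{-n}|s_n|}$. Suppose that each $|s_n|$ is large enough in terms of $n$ and of the previous term. Then there are $c>0$ and a nonnegative $f\in C_c^\infty(-3,3)$ such that, for every $n$,
\[
\frac{e^{-s_nr}f(r)}{\int e^{-s_nr'}f(r')\,dr'}\ge\frac c{h_n}
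\]
on a closed interval of length $h_n$.
\end{lemma}

\begin{proof}
By reflection we may assume $s_n=-S_n<0$. Put $a_n=e^{-2^{-n}S_n}$. We require $h_n\le\min(2^{-n-1},1/S_n)$ and $a_{n+1}\le e^{-3S_n}$. Take $\zeta\in C_c^\infty(-1,1)$ with $0\le\zeta\le1$ and $\zeta=1$ on $[-\frac12,\frac12]$. Let
\[
f(r)=\sum_{n\ge1}a_n\,\zeta\Big(\frac{r+4\cdot2^{-n}}{h_n}\Big).
\]
The terms have disjoint supports. The function $f$ is smooth, because $a_nh_n^{-k}=h_n^{2^n-k}$ is summable for every $k$.

Put $A_n=a_nh_ne^{-4\cdot2^{-n}S_n}$, so that $A_n\ge e^{-6\cdot2^{-n}S_n}$. The $n$th term contributes at most $2eA_n$ to $\int e^{S_nr}f(r)\,dr$. The earlier terms are supported in $r\le-7\cdot2^{-n}$, so they contribute at most $A_n$. The later terms contribute at most $e^{-3S_n}\le A_n$. On the other hand, $e^{S_nr}f(r)\ge A_n/(eh_n)$ when $|r+4\cdot2^{-n}|\le h_n/2$.
\end{proof}

\end{document}
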